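\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\widehat{\mathbf{R}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{Detection of a Signal in Arbitrary Noise:\\ The Gaussian Threshold Without a Noise Model}
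\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An array of $m$ sensors can detect a signal in noise of unknown covariance by comparing $p$ signal-plus-noise samples with $n$ noise-only samples. For Gaussian noise and proportionally large $m,n,p$, the largest generalized eigenvalue succeeds above a known signal-to-noise ratio (SNR) threshold. We prove that the same threshold is attainable for \emph{every} noise record, with the SNR measured against the sample covariance of that record. The noise may be impulsive, nonstationary, dependent across sensors and time, or chosen by an adversary. It must only be independent of the transmitted symbols and of the random schedule that decides which samples can carry the signal. The detector is explicit and controls the false alarm probability at every sample size. A matching converse shows that Gaussian noise is the worst noise. Two consequences follow under Rayleigh fading: (a) the Gaussian threshold is attained for all independent noise samples with finite second moments; and (b) even when the noise-only covariance matrix is rank deficient ($n<m$), a bounded SNR suffices against all noise of bounded average power.
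\end{abstract}

\section{Introduction}

Eigenvalue based detectors decide whether a signal is present at an array of $m$ sensors by comparing $p$ samples that may contain it with $n$ samples that contain only noise. The standard statistic, Roy's largest root, is the largest generalized eigenvalue of the two sample covariance matrices. Its behavior in Gaussian noise is well understood. Nadakuditi and Silverstein \cite{NS} found the SNR threshold above which it separates from the bulk when $m,n,p$ grow in proportion. Johnstone and Onatski \cite{JO} proved, for real data, that no invariant test is reliable below this threshold. Chamain \emph{et al.} \cite{CDAT} computed the exact receiver operating characteristic (ROC) for complex data. They found that at $n=m$ the SNR must grow in proportion to $m$, and they left the regime $n<m$ open. The complementary regime $p<m\le n$ is treated in \cite{SD}.

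The purpose of noise-only samples is to spare the receiver a noise model, yet these results all rest on one. The known extensions replace it with another model. The edge and outlier behavior of Roy's root persists for linear mixtures of independent variables under moment conditions \cite{HPZ,WY}, and robust scatter estimators handle elliptical noise \cite{Cou}. In one-sample problems with independent noise entries of known smooth density, an entrywise transformation improves on the Gaussian threshold \cite{PWBM,JCL}. Closest to our work, Ding, Hopkins and Steurer \cite{DHS} reach the Gaussian threshold of the spiked Wigner model for independent entries with only two moments. Random splitting has recently been applied to heteroscedastic noise \cite{BCLQ}. To our knowledge, no sharp threshold has been proved without a probabilistic model for the noise.

In this paper we remove the model. The noise is an arbitrary unknown matrix, and the signal is switched on and off at random, in the spirit of Dicke's radiometer \cite{Dicke}. For independent and identically distributed (i.i.d.) noise of unknown law, such a schedule can be simulated at the receiver, so the usual two-sample setting is included. Our main result, Theorem \ref{thm:main}, gives a detector that is reliable whenever the SNR exceeds the Gaussian threshold, uniformly over all noise matrices. Below the threshold, Gaussian noise defeats every detector (Corollary \ref{cor:worst}). This is a counterpart, for the phase transition in detection, of the worst-case property of Gaussian noise in channel coding \cite{HN,DC}. The theorem also allows diagonal loading \cite{Carl}, and then it covers $n<m$ and even $n+p<m$.

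The detector counts weighted cycles in the hat matrix of the pooled samples. Cycle and self-avoiding walk statistics are established tools \cite{MNS,BM,DHS}, as is calibration by randomization \cite{LR}. Existing analyses of cycles draw their cancellations from independent noise entries, which are not available here. We draw them from the schedule instead, using three devices. Weights on the samples make a flat hat matrix, such as that of Gaussian noise, the worst case. Clipping the entries at a random level removes any localized structure of the noise without creating new structure. Finally, clipping one edge of each cycle at a fixed level keeps the variance bounded.

Section II states the problem. Section III defines the detector and gives its false alarm and detection probabilities. Section IV derives the detection thresholds, and Section V concludes. The longer proofs are in the appendices.

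We write $(\cdot)^\dagger$ for the Hermitian transpose, $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$ for the Frobenius norm. The symbols $\partial$ and $\bar\partial$ denote Wirtinger derivatives, and $[k]=\{1,\dots,k\}$. The letters $c$ and $C$ denote positive constants that never depend on the dimensions or on the noise.

\section{Problem Formulation}

The receiver collects $N$ samples, arranged as the columns of
\begin{equation}\label{model}
\bX=\bZ+\bh\bs^\dagger\in\mathbb{C}^{m\times N},\qquad s_i=\chi_i g_i .
\end{equation}
The noise record $\bZ=(\bz_1,\dots,\bz_N)$ and the channel $\bh\in\mathbb{C}^m$ are deterministic and unknown. The schedule $\chi_1,\dots,\chi_N$ consists of i.i.d.\ Bernoulli variables with mean $b\in(0,1)$ and is known to the receiver. Thus $p\approx bN$ samples can carry the signal and $n\approx(1-b)N$ cannot. The symbols $g_i$ are unobserved, i.i.d., and independent of the schedule. Their law is fixed and sub-Gaussian, with
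\[
\E g=\E g^2=0,\qquad \E|g|^2=1 .
\]
This includes $\CN(0,1)$, as in \cite{CDAT}, as well as QPSK and square QAM. The hypotheses are
\[
\mathcal{H}_0:\ \bh=\mathbf{0},\qquad\qquad \mathcal{H}_1:\ \bh\ne\mathbf{0},
\]
and $P_F$ and $P_D$ denote the probabilities of deciding $\mathcal{H}_1$ under each. A sequence of detectors is \emph{reliable} if $P_F\to0$ uniformly in $\bZ$ and $P_D\to1$. A random pair $(\bZ,\bh)$ that is independent of the schedule and symbols is covered by conditioning.

\begin{rk}\label{rk:fixed}
Suppose instead that $n$ and $p$ are fixed in advance, that $p/(n+p)\to b$, and that the noise is i.i.d.\ with an unknown law. The receiver can draw $\chi_1,\dots,\chi_N$ itself and fill position $i$ with an unused sample of the corresponding type, deciding $\mathcal{H}_0$ if it runs out. For a suitable $N=(1-o(1))(n+p)$, running out has vanishing probability. This produces the model \eqref{model}.
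\end{rk}

For a loading level $\delta\ge0$, the hat matrix of $\bY\in\mathbb{C}^{m\times N}$ is
\[
\bP_\delta(\bY)=\bY^\dagger(\bY\bY^\dagger+N\delta\bI)^{-1}\bY,\qquad \mathbf{0}\preceq\bP_\delta(\bY)\preceq\bI .
\]
Here and below, $\delta=0$ means the limit $\delta\downarrow0$. Thus $\bP_0(\bY)$ projects onto the range of $\bY^\dagger$. With $\bR=\bZ\bZ^\dagger/N$, define
\begin{align}
a_\delta&=\tfrac1N\tr\bP_\delta(\bZ), & v_\delta&=\tfrac1N\tr\bP_\delta(\bZ)^2-a_\delta^2,\nonumber\\
\hat\gamma_\delta&=\bh^\dagger(\bR+\delta\bI)^{-1}\bh, & \gamma_\delta&=(1-a_\delta)\hat\gamma_\delta .\label{indices}
\end{align}
We allow $\hat\gamma_0=\infty$, and we set $\gamma_0=0$ if $a_0=1$. These quantities depend on the noise only through $\bR$, and the receiver does not know them. The number $\hat\gamma_0$ is the output SNR of the best beamformer for the record $\bZ$. If the $\bz_i$ are i.i.d.\ $\CN(\mathbf{0},\boldsymbol\Sigma)$ and $m/N\to a<1$, then $a_0\to a$ and $\gamma_0/(\bh^\dagger\boldsymbol\Sigma^{-1}\bh)\to1$. Hence $\gamma_0$ extends the usual SNR to arbitrary noise.

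Let $\sigma=\sqrt{b(1-b)}$. For $0\le a<1-b$, let $\gamma_c(a)$ be the solution of
\begin{equation}\label{gc}
\frac{\sigma\gamma}{1+b\gamma}=\sqrt{\frac{a}{1-a}},\qquad\text{that is,}\qquad
\gamma_c(a)=\frac{\sqrt a}{\sigma\sqrt{1-a}-b\sqrt a}.
\end{equation}
Set $\gamma_c(a)=\infty$ for $a\ge1-b$. In terms of $c_1=m/p$ and $c_2=m/n<1$,
\[
\gamma_c=\frac{c_2+\sqrt{c_1+c_2-c_1c_2}}{1-c_2},
\]
which is the Gaussian threshold of \cite{NS,JO}. Our aim is to attain it for every $\bZ$.

\section{A Detector for Arbitrary Noise}

\subsection{Preliminaries}

Fix a smooth odd function $f:\mathbb{R}\to[-2,2]$ such that $f(x)=x$ on $[-1,1]$, $0\le f'\le1$, and $f'$ has compact support. For $L\ge1$ and $z\in\mathbb{C}$, put
\[
\varphi_L(z)=Lf(\operatorname{Re}z/L)+\mathrm{i}Lf(\operatorname{Im}z/L).
\]
Then $\varphi_L(z)=z$ for $|z|\le L$, and
\[
|\varphi_L(z)|\le\min(|z|,3L),\qquad |z-\varphi_L(z)|\le|z|^2/L,\qquad 0\le\partial\varphi_L\le1 .
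\]
Each derivative of $\varphi_L$ of positive order is bounded uniformly in $L$.

Given a margin $\varepsilon\in(0,1)$, set
\[
\eta=\varepsilon^2/4,\qquad L_0=3/(b^2\varepsilon^3),\qquad V=9L_0^2/\eta .
\]
For $N\ge16$, the receiver draws a clipping level $L$, independently of everything else, with $\log\log L$ uniform on $[0,\log\log\log N]$. Thus $L\le\log N$, and $L\to\infty$ in probability. We write $o_L(1)$ for a quantity whose modulus, averaged over $L$, tends to zero uniformly in the data.

\begin{defn}\label{def:F}
For an $N\times N$ matrix $\mathbf{0}\preceq\bP\preceq\bI$, let $x_{ij}=\sqrt N P_{ij}$ for $i\ne j$, let $x_{ii}=0$, and let
\[
w_i=\Big(\eta+\frac1N\sum_j|x_{ij}|^2\Big)^{-1/2}.
\]
For a tuple $\bi=(i_1,\dots,i_k)$ of $k\ge3$ distinct indices, define
\[
F_\bi(\bP)=\varphi_{L_0}(x_{i_ki_1})\prod_{r=1}^{k-1}\varphi_L(x_{i_ri_{r+1}})\prod_{r=1}^kw_{i_r},\qquad
V_k(\bP)=N^{-k}\sum_\bi\sum_\pi F_\bi(\bP)\overline{F_{\pi\bi}(\bP)},
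\]
where $\pi$ runs over the permutations of the $k$ positions.
\end{defn}

Since $\bP$ is a contraction,
\begin{equation}\label{rows}
\frac1N\sum_j|x_{ij}|^2\le1\quad\text{for every } i .
\end{equation}
The sum defining $V_k$ has $k!$ terms for each $\bi$. The next lemma shows that only $2k$ of them matter, whatever the matrix.

\begin{lem}\label{lem:var}
For fixed $k$, $V_k(\bP)\le2kV+o_L(1)$ uniformly over $\mathbf{0}\preceq\bP\preceq\bI$.
\end{lem}
{\it Proof}: See Appendix \ref{app:var}.

\subsection{Finite Dimensional Analysis of the False Alarm Probability}

Let $\xi_i=(\chi_i-b)/\sigma$ and $\psi(z)=\sqrt{1+|z|^2}$. Apply Definition \ref{def:F} to the observed matrix $\bP=\bP_\delta(\bX)$, and form
\[
T_k=N^{-k/2}\sum_\bi F_\bi(\bP)\,\xi_{i_1}\cdots\xi_{i_k},\qquad U_i=\sum_{j\ne i}\xi_j\,\psi(x_{ij}).
\]
The cycle statistics $T_k$ do the main work. The row statistics $U_i$ cover the case in which a few samples dominate the noise left after beamforming.

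\begin{defn}\label{def:det}
Given a level $\alpha\in(0,1)$ and an integer $k_N\le N$, the \emph{cycle detector} decides $\mathcal{H}_1$ if
\[
|T_k|^2>\frac{k^2}{\alpha}V_k(\bP)\ \text{ for some odd } k\in[3,k_N],
\qquad\text{or}\qquad
\max_i|U_i|>\frac1\sigma\sqrt{N\log\frac{4N}\alpha}.
\]
\end{defn}

\begin{thm}\label{thm:level}
The cycle detector has $P_F\le\alpha$ for all $m$, $N\geq 16$, $\delta$ and $\bZ$.
\end{thm}
{\it Proof}: Under $\mathcal{H}_0$, the matrix $\bP$ does not depend on the schedule. The $\xi_i$ are independent with mean zero and variance one, so $\E[|T_k|^2\mid L]=V_k(\bP)$. By Markov's inequality, the first rule fires with probability at most $\alpha\sum_{k\ge3}k^{-2}<\alpha/2$. By \eqref{rows}, $\sum_j\psi(x_{ij})^2\le2N$. Hoeffding's inequality then gives $\Pr(|U_i|>t)\le2\exp(-\sigma^2t^2/N)$, so the second rule fires with probability at most $\alpha/2$. \hfill$\square$

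\subsection{Asymptotic Analysis of the Detection Probability}

The following theorem is the main result of the paper.

\begin{thm}\label{thm:main}
Fix $b$, $\alpha$, $\varepsilon$ and the law of the symbols, and let $k_N\to\infty$. Then the cycle detector has $P_D\to1$ as $N\to\infty$, uniformly over all $m$, all $\delta\ge0$, and all $(\bZ,\bh)$ such that
\begin{equation}\label{cond}
\frac{\sigma(1-a_\delta)\gamma_\delta}{1+b\gamma_\delta}\ \ge\ \sqrt{v_\delta}+\varepsilon .
\end{equation}
If instead $k_N=k$ is a fixed and sufficiently large odd number, then, with the same uniformity,
\begin{equation}\label{miss}
\limsup_{N\to\infty}\,(1-P_D)\le32kV(1+\varepsilon/3)^{-2k}.
\end{equation}
\end{thm}
{\it Proof}: See Appendix \ref{app:main}.

Once $\bP$ is formed, a fixed $k$ costs $O(N^k)$ operations. Any prescribed pair of error probabilities is therefore reached in polynomial time. Letting $\alpha\to0$ slowly enough gives a reliable detector. The margin need not be known, since one may run the detector with $\varepsilon=1/j$ and level $\alpha2^{-j}$ for all $2\le j\le N$.

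\begin{cor}\label{cor:simple}
Let $a<1-b$ and $\gamma>\gamma_c(a)$. Reliable detection is possible uniformly over all $(\bZ,\bh)$ with $a_\delta\le a$ and $(1-a)\hat\gamma_\delta\ge\gamma$.
\end{cor}
{\it Proof}: We have $v_\delta\le a_\delta(1-a_\delta)$ and $\gamma_\delta\ge\gamma$. Hence the left side of \eqref{cond} exceeds $\sqrt{v_\delta}$ by at least
\[
(1-a)\Big(\frac{\sigma\gamma}{1+b\gamma}-\sqrt{\frac a{1-a}}\Big),
\]
which is positive by \eqref{gc}. \hfill$\square$

\begin{rk}
Roy's root has no such guarantee, however it is calibrated. Start from white Gaussian noise, and add $\lceil\log N\rceil$ sensors that receive no signal and are silent except for one impulse each, at distinct times. This does not change the limits of $a_0$ and $\gamma_0$. With probability tending to one, some impulse falls in a sample with $\chi_i=1$. Roy's root is then infinite under both hypotheses.
\end{rk}

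\section{Detection Thresholds}

\subsection{The Worst Noise}

To show that Theorem \ref{thm:main} is sharp, we need a converse for Gaussian noise that covers all detectors. The one below adapts the conditional second moment method of Perry \emph{et al.} \cite{PWBM} to two samples.

\begin{thm}\label{thm:conv}
Let $g\sim\CN(0,1)$, $m/N\to a>0$, $-1<\theta_2\le0$ and $\theta_1>\theta_2$. Let $\bu$ be uniform on the unit sphere of $\mathbb{C}^m$. Given $\bu$, let the $\bz_i$ be i.i.d.\ $\CN(\mathbf{0},\bI+\theta_2\bu\bu^\dagger)$, and let $\bh=\sqrt{\theta_1-\theta_2}\,\bu$. If
\begin{equation}\label{ellipse}
b\theta_1^2+(1-b)\theta_2^2<a,
\end{equation}
then every detector with $P_F\to0$ in white Gaussian noise has $P_D\to0$ in this model.
\end{thm}
{\it Proof}: See Appendix \ref{app:conv}.

\begin{cor}\label{cor:worst}
Let $g\sim\CN(0,1)$ and $m/N\to a\in(0,1)$. Let $\mathcal{A}_N(\gamma)$ be the set of all pairs $(\bZ,\bh)$ with $(1-a)\hat\gamma_0\ge\gamma$.
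\begin{enumerate}
\item If $\gamma>\gamma_c(a)$, reliable detection is possible uniformly over $\mathcal{A}_N(\gamma)$.
\item If $\gamma<\gamma_c(a)$, every detector with $\sup_\bZ P_F\to0$ has $\inf_{\mathcal{A}_N(\gamma)}P_D\to0$. The failure already occurs for i.i.d.\ Gaussian noise.
\end{enumerate}
\end{cor}
{\it Proof}: Since $a_0\le m/N$ and $\gamma_c$ is continuous, the first part follows from Corollary \ref{cor:simple}. For the second, take $\gamma<\gamma'<\gamma_c(a)$ and put
\[
1+\theta_2=\frac{1-a}{1+b\gamma'},\qquad 1+\theta_1=(1+\gamma')(1+\theta_2).
\]
The model of Theorem \ref{thm:conv} then has SNR $\gamma'$, so $(\bZ,\bh)\in\mathcal{A}_N(\gamma)$ with probability tending to one. Moreover,
\[
b\theta_1^2+(1-b)\theta_2^2=a^2+(1-a)^2\Big(\frac{\sigma\gamma'}{1+b\gamma'}\Big)^2<a^2+a(1-a)=a .
\]
Theorem \ref{thm:conv} applies. \hfill$\square$

Under fading, the threshold can also be expressed through the population covariance.

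\begin{cor}\label{cor:iid}
Let $m/N\to a\in(0,1-b)$. Let the $\bz_i$ be independent, with arbitrary laws such that $\E\bz_i\bz_i^\dagger\preceq\boldsymbol\Sigma$ for a positive definite $\boldsymbol\Sigma$. Let $\bh\sim\CN(\mathbf{0},\gamma\boldsymbol\Sigma/m)$ be independent of the noise. If $\gamma>\gamma_c(a)$, the cycle detector with $\delta=0$ is reliable.
\end{cor}
{\it Proof}: Both $\bP_0(\bX)$ and $\hat\gamma_0$ are invariant under invertible linear maps of the sensors, so take $\boldsymbol\Sigma=\bI$. For $t>0$, let $M_t=\frac1m\tr(\bR+t\bI)^{-1}$. Then $\hat\gamma_0\ge\hat\gamma_t$, and $\hat\gamma_t-\gamma M_t\to0$ in probability. Removing one sample changes $M_t$ by at most $1/(mt)$, so $M_t-\E M_t\to0$ in probability by the bounded difference inequality \cite{BLM}.

We bound $\E M_t$ by a leave-one-out argument, as in \cite{Mou}. With $\beta_i=\frac1N\bz_i^\dagger(\bR-\bz_i\bz_i^\dagger/N+t\bI)^{-1}\bz_i$,
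\[
\frac mN(1-tM_t)=\frac1N\sum_i\frac{\beta_i}{1+\beta_i},\qquad \E\beta_i\le\frac mN\Big(\E M_t+\frac1{mt}\Big).
\]
By Jensen's inequality, every limit point $M$ of $\E M_t$ satisfies $(1-tM)(1+aM)\le M$. For any $M'<1/(1-a)$, this forces $M>M'$ once $t$ is small. Hence $(1-a)\hat\gamma_0\ge\gamma-o(1)$ with probability tending to one, and Corollary \ref{cor:simple} applies. \hfill$\square$

This corollary needs no moment beyond the second and allows any dependence between the sensors. By Remark \ref{rk:fixed}, it holds for i.i.d.\ noise with fixed $n$ and $p$.

\subsection{The Rank Deficient Regime}

When $n\le m$, the threshold $\gamma_c$ is infinite. Loading restores a finite threshold as soon as the noise power is bounded.

\begin{cor}\label{cor:power}
Let $m/N\to a\in(0,\infty)$. Let $\bZ$ be any noise record with $\|\bZ\|_F^2\le mN$, and let $\bh\sim\CN(\mathbf{0},\gamma\bI/m)$ be independent of it. Suppose that, for some $D>\max\{1,a/(1-b)\}$,
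\[
\gamma>\frac{D}{1-a/D}\,\gamma_c(a/D).
\]
Then the cycle detector with $\delta=D-1$ is reliable, uniformly in $\bZ$.
\end{cor}
{\it Proof}: The mean eigenvalue of $\bR$ is at most one. Jensen's inequality gives $a_\delta\le m/(ND)$ and $\frac1m\tr(\bR+\delta\bI)^{-1}\ge1/D$. The variance of $\hat\gamma_\delta$ is at most $\gamma^2/(m\delta^2)$, so $\hat\gamma_\delta\ge\gamma/D-o(1)$ with probability tending to one. Apply Corollary \ref{cor:simple}. \hfill$\square$

For example, take $m=n=p$ and $D=5$. Then $\gamma>50/9$, about $7.5$ dB, suffices against every noise record of unit power per sensor. In the same configuration, Roy's root needs $\gamma$ of order $m$ even in white Gaussian noise \cite{CDAT}. We do not claim that the constant in Corollary \ref{cor:power} is optimal. Condition \eqref{cond} itself, however, is attained with equality at the boundary of detectability in examples with $\delta>0$.

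\begin{rk}
In the model of Theorem \ref{thm:conv}, suppose that $\omega=-b\theta_1-(1-b)\theta_2$ lies in $(0,a)$. Put $t=a/\omega-1$ and $\delta=t(1-\omega)>0$. The Marchenko--Pastur law \cite{BS} and identity \eqref{schur} below give
\[
a_\delta\to\omega,\qquad v_\delta\to\frac{\omega^2(1-\omega)^2}{a-\omega^2},\qquad \gamma_\delta\to\frac{\theta_1-\theta_2}{t+1+\theta_2}.
\]
In the limit, \eqref{cond} holds for some $\varepsilon>0$ exactly when $\sigma^2(\theta_1-\theta_2)^2+\omega^2>a$. This is the strict reverse of \eqref{ellipse}. Such boundary points exist whenever $ab<1-b$, a range that includes configurations with $n<m$.
\end{rk}

\section{Conclusion}

The Gaussian threshold for detecting a signal with noise-only samples does not depend on a noise model. With a random schedule, one detector attains it for every noise record, and Gaussian noise shows that no lower threshold is possible. With loading, the detector also works at bounded SNR when the noise-only covariance matrix is rank deficient.

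The false alarm guarantee holds at finite sample sizes, but the detection guarantee is asymptotic. The convergence given by our proof is slow, and long cycles are needed near the threshold. A practical spectral algorithm with the same guarantee remains to be found. The case of several signals, the worst-case ROC below the threshold, and the exact threshold under a power constraint are also open.

\appendices

\section{Proof of the Variance Bound}\label{app:var}

We first prove a general estimate, which is used again in Appendix \ref{app:main}. Let $\mathcal{C}$ and $\mathcal{C}'$ be two $k$-cycles, possibly with common vertices. Let $\langle\cdot\rangle$ denote the average over all assignments of distinct indices in $[N]$ to the vertices of $\mathcal{C}\cup\mathcal{C}'$. An \emph{admissible product} on a cycle has one factor for each vertex and each edge, depending only on the indices assigned there, and satisfies the following conditions.
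\begin{itemize}
\item Every vertex factor is bounded by a constant.
\item Every edge factor is either bounded by a constant or equal to $\varphi_L(x_{ij})$. We call the latter an \emph{$L$-edge}.
\item At least one edge is of the bounded type.
\end{itemize}

\begin{lem}\label{lem:diag}
Let $G$ and $G'$ be admissible products on $\mathcal{C}$ and $\mathcal{C}'$. If some $L$-edge of $\mathcal{C}$ is not an edge of $\mathcal{C}'$, then $\langle G\overline{G'}\rangle=o_L(1)$.
\end{lem}
{\it Proof}: The $L$-edges of each cycle form disjoint paths. Summing over the end vertices one at a time and using \eqref{rows} gives $\langle|G|^2\rangle\le C$ and $\langle|G'|^2\rangle\le C$.

Put $L'=L^{1/(2k)}$ and $W=N^{-2}\sum_{i,j}|\varphi_L(x_{ij})-\varphi_{L'}(x_{ij})|^2$. By \eqref{rows}, at most a fraction $L^{-4}$ of the entries have $|x_{ij}|>L^2$. Therefore
\[
W\le\frac{C}{N^2}\sum_{i,j}|x_{ij}|^2\,\mathbf{1}\{L'<|x_{ij}|\le L^2\}+\frac C{L^2}.
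\]
For fixed $x$, the event $L'<|x|\le L^2$ confines $\log\log L$ to an interval of length $\log(4k)$. Hence $W=o_L(1)$.

Single out an $L$-edge of $\mathcal{C}$ that is not in $\mathcal{C}'$. On all the other $L$-edges of both cycles, replace $\varphi_L$ by $\varphi_{L'}$, one edge at a time. Each replacement changes $\langle G\overline{G'}\rangle$ by at most $C\sqrt W$. This follows from the Cauchy--Schwarz inequality, after summing along the path toward the replaced edge.

It remains to bound the modified average. Fix all indices except the two, $i$ and $j$, on the singled-out edge. No other factor involves both of them. The sum over $i$ and $j$ thus has the form $\sum_{i,j}A_i\varphi_L(x_{ij})B_j$, with $|A_iB_j|\le CL'^{\,2k-1}$. The constraint $i\ne j$ is automatic because $x_{ii}=0$, and the other distinctness constraints are absorbed in $A_i$ and $B_j$.

The matrix $[x_{ij}]$ has norm at most $\sqrt N$. The Hermitian matrix $[x_{ij}-\varphi_L(x_{ij})]$ has absolute row sums at most $N/L$, by \eqref{rows}. So $[\varphi_L(x_{ij})]$ has norm at most $\sqrt N+N/L$. The modified average is therefore at most
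\[
CL'^{\,2k-1}\big(N^{-1/2}+L^{-1}\big)=o_L(1).
\]
This proves the lemma, in the manner of the counting lemma for quasi-random graphs \cite{CGW}. \hfill$\square$

{\it Proof of Lemma \ref{lem:var}}: The definition of the weights gives $N^{-1}\sum_jw_i^2|\varphi_L(x_{ij})|^2\le1$. Bound $|\varphi_{L_0}|^2w_{i_k}^2$ by $V$, and then sum over $i_k,i_{k-1},\dots,i_1$ in turn. This gives $N^{-k}\sum_\bi|F_\bi|^2\le V$. By the Cauchy--Schwarz inequality, each of the $2k$ permutations that preserve the edge set of the cycle contributes at most $V$ to $V_k$.

For any other permutation, the two cycles have the same vertices and different edge sets. Since $k-1$ edges determine a $k$-cycle, at least two edges of the first cycle are missing from the second. One of them is an $L$-edge, so Lemma \ref{lem:diag} applies. \hfill$\square$

\section{Proof of the Main Theorem}\label{app:main}

Constants in this appendix may depend on $b$, $\alpha$, $\varepsilon$, $k$ and the law of $g$. Expectations are conditional on $L$.

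\subsection{The signal as a rank-one perturbation}

Define
\[
\bZ_\perp=\Big(\bI-\frac{\bh\bh^\dagger}{\|\bh\|^2}\Big)\bZ,\qquad \bP^0=\bP_\delta(\bZ_\perp),\qquad \bQ=\bI-\bP^0,\qquad \bd=\frac{\bZ^\dagger\bh}{\|\bh\|^2},\qquad \be=\bQ\bd .
\]
All of these are deterministic, and $\bX^\dagger\bX=\bZ_\perp^\dagger\bZ_\perp+\|\bh\|^2(\bd+\bs)(\bd+\bs)^\dagger$. For $\delta>0$ we have $\bI-\bP_\delta(\bY)=N\delta(\bY^\dagger\bY+N\delta\bI)^{-1}$. The Sherman--Morrison formula gives
\begin{equation}\label{rankone}
\bP=\bP^0+\frac{\by\by^\dagger}{N\Delta},\qquad \by=\be+\bQ\bs,\qquad N\Delta=\frac{N\delta}{\|\bh\|^2}+(\bd+\bs)^\dagger\bQ(\bd+\bs).
\end{equation}
The Schur complement formula gives
\begin{equation}\label{schur}
\frac N{\hat\gamma_\delta}=\frac{N\delta}{\|\bh\|^2}+\bd^\dagger\bQ\bd .
\end{equation}
Both identities extend to $\delta=0$ by taking limits, the first whenever $\Delta>0$. Since $\bQ^2\preceq\bQ$, they imply
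\begin{equation}\label{delta}
\Delta=\frac1{\hat\gamma_\delta}+\frac{2\operatorname{Re}\be^\dagger\bs+\bs^\dagger\bQ\bs}N,\qquad \|\by\|^2\le N\Delta,\qquad \|\be\|^2\le\frac N{\hat\gamma_\delta}.
\end{equation}

Let $x^0_{ij}$ and $w_i^0$ be the quantities of Definition \ref{def:F} for $\bP^0$. Put
\[
q_i=Q_{ii},\qquad \bar q=\frac1N\sum_iq_i,\qquad \bar\Delta=\frac1{\hat\gamma_\delta}+b\bar q,\qquad c_i=w_i^0q_i^2,\qquad \bar c=\frac1N\sum_ic_i .
\]
The matrices $\bP_\delta(\bZ)$ and $\bP^0$ differ by a contraction of rank at most one. Hence $\bar q=1-a_\delta+O(1/N)$ and $\frac1N\tr\bQ^2-\bar q^2=v_\delta+O(1/N)$. Condition \eqref{cond} implies $1-a_\delta\ge2b\varepsilon$ and $\hat\gamma_\delta\ge\varepsilon$. For large $N$, therefore,
\[
\bar q\ge b\varepsilon,\qquad c\le\bar\Delta\le C,\qquad \|\be\|^2\le CN .
\]

We have $(w_i^0)^{-2}=\eta+(\bQ^2)_{ii}-q_i^2$. The Cauchy--Schwarz and Jensen inequalities give
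\begin{equation}\label{cs}
\bar c\ \ge\ \frac{\bar q^2}{\frac1N\sum_i1/w_i^0}\ \ge\ \frac{\bar q^2}{\big(\eta+\frac1N\tr\bQ^2-\bar q^2\big)^{1/2}}.
\end{equation}
This is the step at which a flat hat matrix is seen to be the worst. It implies $\bar c\ge b^2\varepsilon^2$. Since $v_\delta\le1/4$, it also implies, together with \eqref{cond}, that for large $N$
\begin{equation}\label{lambda}
\lambda:=\frac{\sigma\bar c}{\bar\Delta}\ \ge\ \frac{\sqrt{v_\delta}+\varepsilon}{\sqrt{v_\delta}+\varepsilon/2}-o(1)\ \ge\ 1+\frac\varepsilon3 .
\end{equation}

\subsection{An identity for the schedule}

Let $\partial_l$ and $\bar\partial_l$ act on $s_l$. Write $\nabla_l=g_l\partial_l+\bar g_l\bar\partial_l$, with $g_l$ treated as a constant coefficient. For a smooth function $\Psi(\bs)$ with bounded derivatives, $\E[\xi_l\Psi]$ equals $\sigma$ times the difference between the means of $\Psi$ at $s_l=g_l$ and at $s_l=0$. Taylor's formula with integral remainder and $\E g=0$ then give
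\begin{equation}\label{ibp}
\E[\xi_l\Psi]=\frac\sigma2\,\widetilde\E\big[\nabla_l^2\Psi\big].
\end{equation}
Under $\widetilde\E$, the coordinate $s_l$ equals $t_lg_l$, where $t_l$ is independent with density $2(1-t)$ on $[0,1]$. The identity can be applied successively at distinct indices. It remains valid with an extra factor that depends only on the other $\xi_j$.

Consider the original law, or the modified law with at most $2k$ altered coordinates. In either case the $s_i$ are independent, centered and uniformly sub-Gaussian. We use the moment bound for quadratic forms \cite[Lemma B.26]{BS}: for such a vector and $\|\bQ\|\le1$, the $r$th absolute central moment of $\bs^\dagger\bQ\bs$ is at most $C_rN^{r/2}$. By \eqref{delta},
\begin{equation}\label{moments}
\E|\Delta-\bar\Delta|^r\le C_rN^{-r/2}\qquad\text{for every } r\ge2 .
\end{equation}
Thus, under either law, the event
\[
\mathcal{E}=\Big\{|\Delta-\bar\Delta|\le N^{-1/4},\ \ \max_i|(\bQ\bs)_i|\le\log N,\ \ \max_i|g_i|\le\log N\Big\}
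\]
fails with probability smaller than any power of $1/N$.

\subsection{The case of a large residual}

Suppose that $|e_i|\ge N^{1/4}\log^2N$ for some $i$. We show that the row statistic fires. Put $\tau=e_i/(\bar\Delta\sqrt N)$, so that $|\tau|\le C$, and let
\[
\psi_j=\psi(x^0_{ij}+\tau\bar y_j),\qquad U=\sum_{j\ne i}\xi_j\psi_j .
\]
By \eqref{rankone}, $x_{ij}=x_{ij}^0+y_i\bar y_j/(\Delta\sqrt N)$. By \eqref{moments}, with probability tending to one,
\[
\Big|\frac{y_i}{\Delta\sqrt N}-\tau\Big|\le\frac{C\log N}{\sqrt N},\qquad \sum_j|y_j|\le CN .
\]
Since $\psi$ is Lipschitz, it follows that $|U_i-U|\le C\sqrt N\log N$.

The Hessian of $\psi$ is at least $\psi^{-3}$ times the identity. So \eqref{ibp} and Jensen's inequality give
\[
\E[\xi_j\psi_j]\ge\frac\sigma2|\tau|^2q_j^2\,\widetilde\E\big[|g_j|^2\psi_j^{-3}\big]\ge\frac\sigma2|\tau|^2q_j^2H_j^{-3},
\]
where $H_j=\widetilde\E[|g_j|^2\psi_j]\le C(1+|x^0_{ij}|+|e_j|)$. We have $\sum_jH_j\le CN$ and $q_j^2\ge q_j^4$. By H\"older's inequality, $\sum_jq_j^4H_j^{-3}\ge(\sum_jq_j)^4/(\sum_jH_j)^3\ge cN$. Hence
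\[
\E U\ge cN|\tau|^2\ge c\sqrt N\log^4N .
\]

Now resample one pair $(\chi_l,g_l)$, and mark the new values with a prime. The first two derivatives of $\psi$ are bounded, and $\sum_j|Q_{jl}|^2\le1$. So $U$ changes by at most
\[
C\psi_l'+C|s_l'-s_l|\,|(\bQ\mathbf{t})_l|+C|s_l'-s_l|^2 ,
\]
where the vector $\mathbf{t}$, with $t_j=\tau\xi_j(\partial\psi)(x^0_{ij}+\tau\bar y_j)$ for $j\ne i$ and $t_i=0$, has bounded entries and does not depend on $l$. The expected squares of these changes sum to $O(N\log N)$. The Efron--Stein inequality \cite{BLM} gives $\operatorname{Var}U\le CN\log N$. Therefore $U_i\ge c\sqrt N\log^4N$ with probability tending to one, which exceeds the threshold in Definition \ref{def:det}.

\subsection{The remaining case: reduction to a local model}

From now on, $\max_i|e_i|\le N^{1/4}\log^2N$, and $k\ge3$ is fixed and odd. Choose a smooth function $\vartheta$ with compact support in $(0,\infty)$, such that $\vartheta(t)=1/t$ on a neighborhood of all possible values of $\bar\Delta$. Replace $1/\Delta$ by $\vartheta(\Delta)$ in \eqref{rankone}. Denote the resulting versions of $F_\bi$ and $T_k$ by $F_\bi(\bs)$ and $T$. On $\mathcal{E}$ we have $T=T_k$.

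Introduce the rescaled variables and derivatives
\[
\tilde y_i=N^{-1/4}y_i,\qquad D_l=N^{1/4}\partial_l,\qquad \bar D_l=N^{1/4}\bar\partial_l .
\]
Then, for $i\neq j$,
\begin{equation}\label{scaled}
x_{ij}=x^0_{ij}+\vartheta(\Delta)\,\tilde y_i\overline{\tilde y_j},\qquad D_l\tilde y_i=Q_{il},\qquad \bar D_l\tilde y_i=0 .
\end{equation}
The function $\Delta$ is quadratic in $\bs$, with $\partial_l\Delta=\bar y_l/N$, and $\|\by\|\le C\sqrt N$ on the support of $\vartheta(\Delta)$. Hence every unscaled derivative of order $r$ of $\vartheta(\Delta)$ is $O(N^{-r/2})$. The same bound holds in operator norm for $\vartheta(\Delta)\by\by^\dagger/N$, and therefore for $w_i$. All rescaled derivatives of $\vartheta(\Delta)$ and $w_i$ of positive order are thus $O(N^{-1/4})$.

Consider two tuples $\bi$ and $\bj$, and any rescaled derivative of $F_\bi\overline{F_\bj}$ of order at most $4k$, taken at indices in $\bi\cup\bj$. By \eqref{scaled} and the chain rule, it is a fixed polynomial in the following quantities and their conjugates:
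\begin{itemize}
\item $\varphi_L$, $\varphi_{L_0}$ and their derivatives, evaluated at the $x_{ij}$;
\item the $\tilde y_i$ and $Q_{il}$, for $i,l\in\bi\cup\bj$;
\item $\vartheta(\Delta)$, the $w_i$, and their rescaled derivatives.
\end{itemize}
This derivative is at most $N^C$ everywhere. On $\mathcal{E}$ it is at most $(\log N)^C$, because there $|\tilde y_i|\le2\log^2N$, and because $L\le\log N$.

Call the pair $(\bi,\bj)$ \emph{generic} if $|e_i|\le N^{1/8}$ and $|Q_{il}|\le N^{-1/8}$ for all distinct $i,l\in\bi\cup\bj$. We have $\|\be\|^2\le CN$ and $\|\bQ\|_F^2\le N$. So, among the pairs with any given pattern of common indices, all but a fraction $O(N^{-1/4})$ are generic. For a generic pair on $\mathcal{E}$, the following hold up to errors $O(N^{-1/8})$:
\[
\tilde y_i=0,\qquad Q_{il}=q_i\mathbf{1}\{i=l\},\qquad x_{ij}=x^0_{ij},\qquad w_i=w_i^0,\qquad \vartheta(\Delta)=1/\bar\Delta .
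\]
The derivative therefore agrees, up to $O(N^{-1/8}(\log N)^C)$, with the corresponding derivative at $\zeta=0$ of $G_\bi\overline{G_\bj}$, where
\[
G_\bi(\zeta)=\prod_{r=1}^kw^0_{i_r}\,\phi_r\Big(x^0_{i_ri_{r+1}}+\frac{q_{i_r}q_{i_{r+1}}}{\bar\Delta}\,\zeta_{i_r}\overline{\zeta_{i_{r+1}}}\Big).
\]
Here $i_{k+1}=i_1$, $\phi_r=\varphi_L$ for $r<k$, and $\phi_k=\varphi_{L_0}$. For $R\subset[k]$, let
\[
G_\bi^R=\Big(\prod_{r\in R}\partial_{i_r}\bar\partial_{i_r}\Big)G_\bi(0).
\]

Now expand $\E|T|^2$ and group the pairs $(\bi,\bj)$ by their \emph{pattern}, the partial matching of positions that carry equal indices. Let $R$ and $R'$ be the sets of unmatched positions of $\bi$ and $\bj$, so that $|R|=|R'|$. Apply \eqref{ibp} at the $2|R|$ unmatched indices. The powers of $N$ cancel:
\begin{itemize}
\item the pattern contains $N^{k+|R|}(1+O(1/N))$ pairs;
\item the normalization of $T$ contributes $N^{-k}$;
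\item rescaling the $4|R|$ derivatives contributes $N^{-|R|}$.
\end{itemize}
Nongeneric pairs and the complement of $\mathcal{E}$ contribute $o(1)$, by the bounds above. For the rest we may substitute the deterministic derivatives of $G_\bi\overline{G_\bj}$. Each matched index then gives $\E\xi^2=1$. Each unmatched index gives $\frac\sigma2\E\nabla_l^2=\sigma\partial_l\bar\partial_l$, since $\E g^2=0$, and it occurs in only one of $G_\bi$ and $G_\bj$. The same argument applies to $\E T$. We obtain, uniformly in $L$,
\begin{equation}\label{twomoments}
\E T=\sigma^k\big\langle G^{[k]}_\bi\big\rangle+o(1),\qquad
\E|T|^2=\sum_{\text{patterns}}\sigma^{2|R|}\Big\langle G_\bi^R\,\overline{G_\bj^{R'}}\Big\rangle+o(1).
\end{equation}

\subsection{Mean and variance of the cycle statistic}

The quantity $G_\bi^{[k]}$ is the Taylor coefficient of $\prod_r|\zeta_{i_r}|^2$ in $G_\bi$. The orders to which two adjacent edges are expanded must sum to two. Since $k$ is odd, every edge is expanded to first order. Each vertex needs one factor $\zeta$ and one factor $\bar\zeta$, so either all edges use $\partial\phi_r$ or all use $\bar\partial\phi_r$. Hence
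\[
G_\bi^{[k]}=\bar\Delta^{-k}\prod_rc_{i_r}\Big(\prod_r\partial\phi_r(x^0_{i_ri_{r+1}})+\prod_r\bar\partial\phi_r(x^0_{i_ri_{r+1}})\Big).
\]
By \eqref{rows}, $\partial\varphi_L=1$ and $\bar\partial\varphi_L=0$ on all but a fraction $L^{-2}$ of the entries. Likewise, $\partial\varphi_{L_0}=1$ on all but a fraction $L_0^{-2}$, and it is nonnegative everywhere. Since $c_i^2\le1/\eta$,
\[
\frac1{N^2}\sum_{i,j}c_ic_j\,\partial\varphi_{L_0}(x^0_{ij})\ \ge\ \bar c^2-\frac1{\eta L_0^2}\ \ge\ \frac{\bar c^2}2 .
\]
The last step uses $\bar c\ge b^2\varepsilon^2$. With \eqref{lambda} and \eqref{twomoments}, this gives
\begin{equation}\label{mean}
\operatorname{Re}\E T\ge\tfrac12\lambda^k-o_L(1).
\end{equation}

The patterns in \eqref{twomoments} are of three kinds.
\begin{enumerate}
\item If $R=[k]$, the tuples are disjoint. This pattern contributes $|\E T|^2+o(1)$.
\item If $R=\emptyset$, then $G^R_\bi=F_\bi(\bP^0)$. These patterns together contribute $V_k(\bP^0)+o(1)$, which is at most $2kV+o_L(1)$ by Lemma \ref{lem:var}.
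\item Otherwise, at least two edges of the first cycle join a position in $R$ to a position outside $R$, and one of them carries $\varphi_L$. This edge is not differentiated, because one of its two variables $\zeta$ stays at zero. It is not an edge of the second cycle, because one of its ends is unmatched. By the Leibniz rule, $G_\bi^R$ and $G_\bj^{R'}$ are finite sums of admissible products, and in every term of $G_\bi^R$ this edge is an $L$-edge. By Lemma \ref{lem:diag}, the pattern contributes $o_L(1)$.
\end{enumerate}
Consequently,
\begin{equation}\label{var}
\E|T-\E T|^2\le2kV+o_L(1).
\end{equation}

Let $\lambda_0=1+\varepsilon/3$. By \eqref{lambda}, \eqref{mean}, \eqref{var} and Chebyshev's inequality,
\[
\limsup_{N\to\infty}\Pr\big(|T_k|<\lambda_0^k/4\big)\le32kV\lambda_0^{-2k}.
\]
Since $L$ is independent of $\bX$, Lemma \ref{lem:var} gives $V_k(\bP)\le2kV+1$ with probability tending to one. For large $k$ we have $\lambda_0^{2k}/16>k^2(2kV+1)/\alpha$. The first rule of Definition \ref{def:det} then fires whenever $|T_k|\ge\lambda_0^k/4$ and $V_k(\bP)\le2kV+1$. All estimates are uniform under \eqref{cond}, so \eqref{miss} follows. If $k_N\to\infty$, the bound \eqref{miss} holds for every large odd $k$, and hence $P_D\to1$. \hfill$\square$

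\section{Proof of the Converse}\label{app:conv}

Condition on a schedule with $p/N\to b$, and let $\bX_1$ and $\bX_2$ hold the samples with $\chi_i=1$ and $\chi_i=0$. Given $\bu$, their covariances are $\bI+\theta_1\bu\bu^\dagger$ and $\bI+\theta_2\bu\bu^\dagger$. The likelihood ratio relative to white noise is $\ell_1(\bu)\ell_2(\bu)$, where
\[
\ell_j(\bu)=(1+\theta_j)^{-N_j}\exp\Big(\frac{\theta_j}{1+\theta_j}\|\bX_j^\dagger\bu\|^2\Big),\qquad N_1=p,\quad N_2=n .
\]
Let $\E_0$ denote expectation under white noise, and put $x=|\bu^\dagger\bu'|^2$. A Gaussian integral gives
\[
\E_0\exp\Big(\zeta\|\bX_j^\dagger\bu\|^2+\zeta\|\bX_j^\dagger\bu'\|^2\Big)=\Pi^{-N_j},\qquad \Pi=(1-\zeta)^2-\zeta^2x,
\]
for $\zeta<1/(1+\sqrt x)$. In particular, $\E_0\ell_j(\bu)\ell_j(\bu')=(1-\theta_j^2x)^{-N_j}$ when $\theta_j^2x<1$. If $|\theta_j|<1$, this is at most $(1-x)^{-N_j\theta_j^2}$.

If $\theta_1\ge1$, we truncate. Write $\theta=\theta_1$, and let $\tilde\ell_1(\bu)$ be $\ell_1(\bu)$ times the indicator of $\|\bX_1^\dagger\bu\|^2\le p(1+\theta+\epsilon_1)$, for some $\epsilon_1>0$. This event has probability tending to one in the signal model. For $0\le\zeta\le\theta/(1+\theta)$ in the range above,
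\[
\frac1p\log\E_0\tilde\ell_1(\bu)\tilde\ell_1(\bu')\le2\theta-2\log(1+\theta)-2\zeta(1+\theta)-\log\Pi+2\epsilon_1 .
\]
Let $J(x)+2\epsilon_1$ be the minimum of the right side over $0\le\zeta<1/(1+\sqrt x)$. At the minimizer, $1+\theta=(1-\zeta+\zeta x)/\Pi$. Since $\Pi\le(1-\zeta)^2$,
\[
\theta\ \ge\ \frac{\zeta(1-\zeta)}\Pi\ \ge\ \frac\zeta{\sqrt\Pi}\ \ge\ \frac\zeta{1-\zeta}.
\]
So the minimizer satisfies $\zeta\le\theta/(1+\theta)$, and $J'(x)=\zeta^2/\Pi\le\theta^2$. As $J(0)=0$, we get $J(x)\le\theta^2x$.

Fix $\epsilon>0$ such that $b(\theta_1^2+\epsilon)+(1-b)\theta_2^2<a$. Choose $x_0>0$ so small that $1-\theta^2x\ge(1-x)^{\theta^2+\epsilon}$ on $[0,x_0]$, and take $\epsilon_1=\epsilon x_0/2$. Use the untruncated formula for $x\le x_0$ and the bound on $J$ for $x>x_0$. This gives
\[
\E_0\tilde\ell_1(\bu)\tilde\ell_1(\bu')\le(1-x)^{-p(\theta_1^2+\epsilon)} .
\]
The same bound holds with $\tilde\ell_1=\ell_1$ when $|\theta_1|<1$.

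Let $\Lambda$ be the average of $\tilde\ell_1(\bu)\ell_2(\bu)$ over $\bu$. For independent uniform $\bu$ and $\bu'$, the variable $x$ has density $(m-1)(1-x)^{m-2}$. Hence
\[
\E_0\Lambda^2\le(m-1)\int_0^1(1-x)^{m-2-p(\theta_1^2+\epsilon)-n\theta_2^2}\,dx\le C .
\]
Apply the Cauchy--Schwarz inequality and average over the schedule. Every detector then satisfies $P_D\le C\sqrt{P_F}+o(1)$, where $P_F$ is computed in white Gaussian noise. \hfill$\square$

\end{document}
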